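# The gas–liquid boundary for hard squares in a rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $n$ hard unit squares in a $p\times q$ rectangle, with $p\ge q$, $n>q$ and free area $k=pq-n$. We show that their configuration space agrees with that of $n$ points in the plane, in both homotopy and homology, up to degree $\min(q,\sqrt{2k})$ and no further, with a bounded error. For every $(n,p,q)$ this decides membership in the homological gas regime in all but at most four degrees. We also prove the Alpert–Kahle–MacPherson conjecture in every degree. Finally, we show that the square-section braid group is Artin's braid group whenever $q\ge3$ and $k\ge6$.

## 1. Introduction

Let $C=C(n;p,q)$ be the space of $n$-tuples of points $(x_i,y_i)\in[1,p]\times[1,q]$ with $\max(|x_i-x_l|,|y_i-y_l|)\ge1$ for $i\ne l$. These points are the centres of $n$ labelled hard unit squares. Throughout, $p\ge q$ are positive integers, $k=pq-n\ge0$, and homology has integer coefficients. Let
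$$\iota\colon C(n;p,q)\hookrightarrow F_n$$
be the inclusion into the ordered configuration space of $n$ points in the plane. The *square-section braid group* is $B_n(p\times q)=\pi_1(C/S_n)$. It maps to Artin's braid group $B_n=\pi_1(F_n/S_n)$.

A degree $j$ is in the *gas regime* if $\iota$ induces an isomorphism on $H_j$. Alpert, Bauer, Kahle, MacPherson and Spendlove [ABKMS] asked for a description of this regime.

### Previous results

- The map $\iota$ is a homotopy equivalence exactly when $n\le q$ (Plachta [Pl]). For disks in an infinite strip of width $q$, the corresponding map is $(q-1)$-connected [AKM1].
- Alpert, Kahle and MacPherson [AKM2, Conjecture 6(ii)] conjectured that $j$ is in the gas regime whenever $q\ge j+2$ and $k\ge(j+1)(j+2)$.
- González, Kahle and Wawrykow [GKW] proved this for $j\le1$, and for general $j$ under the extra hypothesis $k\ge qj+2$. Thus for $j\ge2$ the best known bound on $k$ grows with the rectangle. They expected the conjectured bound to be nearly optimal, with no isomorphism for $k<(j+1)^2$.
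- For $n>q\ge3$, the groups $B_n(p\times q)$ were understood only for $k\le2$ [AGK, AG]. Pham, Wawrykow and Zweiback [PWZ] computed their abelianizations in all cases, and gave evidence that $B_n(p\times q)\cong B_n$ for $k\ge6$.

### New results

Put
$$\phi(d)=\min\Big\{d(d+1),\ \tfrac12d(d+7)+2\Big\}.$$

**Theorem A.** *If $q\ge d+1$, $p\ge d+2$ and $k\ge\phi(d)$, then $\iota$ is $d$-connected. In particular it induces isomorphisms on $\pi_j$ and $H_j$ for $j<d$. The same holds for the unlabelled spaces.*

**Theorem B.** *Let $n>q$ and $0\le j\le n-1$. If $j\ge q-1$ or $k\le\binom{j+1}2$, then $\iota$ is not an isomorphism on $H_j$.*

**Corollary 1 (the phase boundary).** *Let $n>q$ and $\tau=\min(q,\sqrt{2k})$. Every degree $j\le\tau-\frac92$ is in the gas regime. No degree with $\tau-\frac12\le j\le n-1$ is.*

**Corollary 2.** *The Alpert–Kahle–MacPherson conjecture holds in every degree. Under its hypotheses, $\iota$ is $(j+1)$-connected.*

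**Corollary 3.** *Let $q\ge3$ and $k\ge6$. Then $B_n(p\times q)\to B_n$ is an isomorphism, and $C$ is aspherical if and only if $n\le q$. If $n>q$, the least $m\ge2$ with $\pi_m(C)\ne0$ satisfies $\tau-\frac92<m<\tau+\frac12$.*

So in a large rectangle the free area needed in degree $j$ is $j^2/2+O(j)$. This is half of what was expected, and the expectation of [GKW] fails for every $j\ge7$. In a $q\times q$ box at fixed density $\delta\in(0,1)$, the gas regime extends to degree
$$q\min\big(1,\sqrt{2(1-\delta)}\big)+O(1),$$
which has a corner at density $1/2$. The range known from [GKW] is about $q(1-\delta)$.

We do not decide the at most four degrees left open by Corollary 1, nor the groups $B_n(p\times q)$ for $k=3,4,5$.

To prove Theorem A we enlarge the board one site at a time, and build a discrete Morse matching on the new cells by an adaptive exploration of the board. A critical cell of dimension $j$ can then contain only about $j^2/2$ vacancies. The main obstruction in Theorem B is a jammed arch that traps this many vacancies in a corner.

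## 2. Reduction to adding one site

A *site* is a point of $\mathbb Z^2$. A *piece* is a single site (a *monomer*), two adjacent sites (a *domino*), or a $2\times2$ block of sites. For a finite set $K$ of sites, let $X(K)$ be the cubical complex whose cells are the $n$-tuples of disjoint pieces in $K$. A cell is the product of the convex hulls of its pieces, and its faces are obtained by shrinking pieces. By [ABKMS, Theorem 3.5], $X(\{1,\dots,p\}\times\{1,\dots,q\})$ is a deformation retract of $C(n;p,q)$.

Sections 3–5 prove the following.

**Proposition 2.1.** *Let $1\le y_0\le q$, let $c=(0,y_0)$, and let*
$$K_0=\big(\{1,\dots,P\}\times\{1,\dots,q\}\big)\cup\big(\{0\}\times\{1,\dots,y_0\}\big).$$
*If $P\ge d+2$ and $|K_0|-n>\phi(d)$, then the pair $(X(K_0),X(K_0\setminus c))$ is $d$-connected.*

*Proof of Theorem A from Proposition 2.1.* Add columns one site at a time. After a reflection, the proposition shows that $C(n;p,q)\subset C(n;P,q)$ is $d$-connected for every $P\ge p$. Let $Z=\bigcup_PC(n;P,q)$. Every compact subset of $Z$ lies in some $C(n;P,q)$, so it remains to show that $(F_n,Z)$ is $(q-1)$-connected. This is the analogue for squares of the strip theorem of [AKM1], and we include a proof.

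Take a map $(D^i,S^{i-1})\to(F_n,Z)$ with $i\le q-1$. The configurations with $q+1$ points on a vertical line form a finite union of closed submanifolds of codimension $q$, disjoint from $Z$. By general position we may assume that the map avoids them. Now translate to the right and stretch horizontally; both operations preserve $Z$. By compactness we can arrange that:

- all abscissae are at least $1$;
- the abscissae of any $q+1$ points span an interval of length more than $2q$;
- two points whose abscissae differ by at most $2$ have different ordinates.

For a given parameter value, let $h_a$ be the greatest number of terms in a sequence of points that ends at point $a$, has increasing ordinates, and has consecutive abscissae within $2$. Then $h\in[1,q]^n$. At all nearby parameter values, this same vector satisfies
$$h_a\ge h_b+1\quad\text{whenever } |x_a-x_b|<1\text{ and }y_a>y_b .$$
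These conditions on $h$ are convex, so a partition of unity gives a continuous solution $h\colon D^i\to[1,q]^n$. The linear homotopy from $y$ to $h$ stays in $F_n$, preserves $Z$, and ends in $Z$.

The unlabelled statement follows because $S_n$ acts freely. ∎

## 3. Exploring the board

The cells of $X(K_0)$ outside $X(K_0\setminus c)$ are those that cover $c$. We sort them with a decision tree, following the link between decision trees and discrete Morse theory in [Fo2]. The local cancellations below are of the same kind as those in [ABKMS], but their directions are chosen adaptively.

A *state* is a partition of $K_0$ into some *placed* monomers and dominoes, some *emptied* sites, and a set $K$ of *unexplored* sites, together with a set $B\subset K$ of *demanded* sites. Its *family* consists of all cells, with any labelling, that contain the placed pieces and whose other pieces lie in $K$ and cover $B$. We start with $K=K_0$ and $B=\{c\}$.

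We split sets of cells using only *monotone* questions: within the set being split, if the answer is yes for a face of a cell, then it is yes for the cell. One such question is a *query* of a site of $K\setminus B$, which asks whether that site is covered. The site then becomes either demanded or emptied.

A set of cells covering a site $v$ *cancels* if it is partitioned into pairs as follows. There are fixed pieces $\pi\subset\pi'$, of dimensions differing by one, and the two cells of each pair differ only in whether the piece at $v$ is $\pi$ or $\pi'$.

**Lemma 3.1.** *Suppose the initial family is split by a finite tree of monotone questions, and each leaf either cancels or consists of cells of dimension greater than $d$. Then $(X(K_0),X(K_0\setminus c))$ is $d$-connected.*

*Proof.* Order the leaves lexicographically, with "no" before "yes". A face of a cell lies in $X(K_0\setminus c)$, in an earlier leaf, or in the same leaf. So we may attach the leaves in order.

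In a cancelling leaf, a cell with piece $\pi'$ has only one codimension-one face with piece $\pi$, namely its partner. Hence the pairing is acyclic, and the leaf is attached by elementary expansions [Fo1]. The other leaves add only cells of dimension greater than $d$. ∎

Let $f$ (*forward*) and $s$ (*sideways*) be perpendicular unit lattice vectors. Suppose that $v\in B$ satisfies:

> (H) $v-f\notin K$, and the sites $u+f$ with $u\in\{v-s,v,v+s\}\cap K$ are either all in $K\setminus B$ or all outside $K$.

We consider three ways to change the state. An instruction to demand a site outside $K$ is ignored.

- **Monomer.** Place $\{v\}$. Demand $v+s$ and $v+f$.
- **Plain domino.** Place a domino $\{a,a+s\}$ containing $v$. Demand $a+f$. Call $a+s$ the *hole* of the domino.
- **Skew domino.** Place a domino $\{a,a+s\}$ containing $v$. Empty $a+f$ and demand $a+s+f$, both of which must lie in $K$. Call $a$ the hole of the domino.

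**Lemma 3.2.** *Assume (H). The family of the state can be split, by monotone questions, into cancelling sets and families of new states, in either of the following ways.*

1. ***Basic step.*** *Each new state arises by one of the three changes above.*
2. ***Full step.*** *Each new state arises by one of these changes:*
   - *a monomer, with $v-s$ also demanded;*
   - *the domino $\{v,v-s\}$, plain or skew with respect to $-s$, with $v+s$ also demanded;*
   - *a domino that is plain or skew with respect to $s$, with $v+s$ emptied if it is not in the domino.*

*Proof.* Let $\pi$ be the piece covering $v$. Call a site *blocked* if it is outside $K$ or is covered by a piece other than $\pi$. The questions "is $u$ blocked?" and "does $\pi$ cover $u$?" are monotone. By (H), $\pi$ cannot extend backwards. We use two subroutines.

(a) *Suppose $\pi$ is known to contain $\{a,a+s\}\ni v$.* Then $\pi$ is this domino or its forward extension. If $a+f$ is blocked, we have a plain domino. If $a+f$ is unblocked and $a+s+f$ is blocked, we have a skew domino. Otherwise the domino cancels with its extension.

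(b) *Suppose $\pi$ is known to avoid $v-s$.* Ask whether $v+s$ is blocked.

- Suppose it is blocked. If $v+f$ is also blocked, we have a monomer. Otherwise $\{v\}$ cancels with $\{v,v+f\}$.
- Suppose it is unblocked and demanded. Then $\pi$ covers it, and we use (a).
- Suppose it is unblocked and not demanded. If $v+f$ is blocked, then $\{v\}$ cancels with $\{v,v+s\}$. Otherwise ask whether $\pi$ covers $v+s$. If so, use (a). If not, $\{v\}$ cancels with $\{v,v+f\}$.

In each cancellation the sites added to the smaller piece are not demanded, so both cells of each pair belong to the family.

For the basic step, ask whether $\pi$ covers $v-s$, and use (a) or (b). For the full step, first ask whether $v+s$ is blocked. If so, use (b) with $-s$ in place of $s$. If not, perform the basic step, whose monomer outcome is now impossible. ∎

The *holes* of a state are its emptied sites and the holes of its dominoes. A state is *final* if $K=\emptyset$. If a final state with $j$ dominoes has a nonempty family, then its cells have dimension $j$ and it has exactly $|K_0|-n$ holes.

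To prove Proposition 2.1 it therefore suffices to give two exploration strategies. In the first, a final state with $j\le d$ dominoes has at most $\frac12j(j+7)+2$ holes. In the second, it has at most $j(j+1)$. We then use whichever strategy realizes $\phi(d)$. Both begin in the same way.

## 4. Building a wall

Take $f$ pointing right. For $x=0,\dots,P$, make one step at a demanded site $v_x=(x,w_x)$, where $v_0=c$ and $v_{x+1}$ is the site just demanded in column $x+1$. Use basic steps for $x<P$ and a full step for $x=P$. The vector $s$ initially points down, and **is reversed after every monomer**. Condition (H) holds each time.

This places one piece in each column. Let $r$ be the number of dominoes. If $r>d$, every cell of the family has dimension greater than $d$, and we stop. Otherwise there are $P+1-r\ge3$ monomers, in columns $z_1<z_2<z_3<\cdots$.

Let $S_x$ be the interval of heights removed from $K$ in column $x$. Then
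$$w_{x+1}\in S_x\cap S_{x+1}.\tag{1}$$
So the unexplored sites form a *lower region* below the wall and an *upper region* above it, and no site of one is adjacent to a site of the other. The lower region has columns $0,\dots,P$ and the upper has columns $1,\dots,P$. Some of these columns may be empty. We give each region an empty *virtual column* on either side: $-1$ and $P+1$ for the lower region, and $0$ and $P+1$ for the upper.

Call the columns $z_1,z_3,\dots$ *lit* for the lower region, and $z_2,z_4,\dots$ lit for the upper. If column $P$ contains a monomer and no emptied site, call it lit for both. All other columns, including the virtual ones, are *dark*. A *dark pair* is a pair of adjacent dark columns of a region.

A site emptied in column $x$ before the step at $v_x$ must be $v_x-s$. Hence a nonempty column of a region is lit exactly when its site nearest the wall is demanded. Moreover:

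- **(W1)** A lit column of a region is at least as tall as its neighbours. Indeed, it reaches the site next to $v_x$, and (1) applies.
- **(W2)** An interval $J$ of dark columns with $P+1\notin J$ contains at least $|J|-1$ domino columns. Indeed, it contains at most one monomer column, and none if $-1\in J$.
- **(W3)** If column $P$ is dark, then $P-1$ or $P$ is a domino column.

A *segment* is a maximal horizontal interval of sites of a region, as the region stands at this moment. It is *sealed* if all its columns are now dark.

**Lemma 4.1.** *The number of holes so far, plus the number of sites in sealed segments of both regions, is at most $r(r+3)/2$.*

*Proof.* Number the dominoes $1,\dots,r$ from left to right. Put $e_i=1$ if domino $i$ is plain and is not in column $P$, and $e_i=0$ otherwise. The step that places domino $i$ creates at most $2-e_i$ holes.

For a sealed segment $I$ at height $y$, let $[x,x']$ be the interval consisting of its columns and their two neighbours. All these columns are dark, by (W1). Let $N$ be the number of domino columns among them. By (W2),
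$$|I|\le N-1\ \text{ if }x'\le P,\qquad |I|\le N\ \text{ if }x'=P+1.$$

We attach dominoes to the ends of $I$.

If $x'<P$, then (1) gives $y\in S_{x'}\setminus S_{x'-1}$. The only possible such height is that of the half of a domino in column $x'$ other than $v_{x'}$. Call this the *right domino* of $I$.

If $x$ is not virtual, then $y\in S_x\setminus S_{x+1}$. So $(x,y)$ is either the hole of a plain domino in column $x$, or the site emptied by a skew domino in column $x-1$. Call this the *left domino* of $I$.

Taking both regions together, each domino is the right domino of at most one segment and the left domino of at most one segment.

Suppose that $a$ dominoes lie to the left of $z_2$ and $b=r-a$ lie to its right. There are three kinds of sealed segments.

- If $x'<z_2$, the right domino has number $i\le a$, and $|I|\le i-1$.
- If $x>z_2$, the left domino has number $i>a$, and $|I|\le r-i+e_i$.
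- If $x\le z_2\le x'$, then $I$ is in the lower region and $z_1<x<x'<z_3$. Its left and right dominoes have numbers $i\le a<i'$, and $|I|\le i'-i+e_i$.

If there are $m$ segments of the third kind, then $m\le\min(a,b)$, and their values of $i'-i$ sum to at most $m(r-m)\le ab$. So the number of sealed sites is at most
$$\binom a2+\binom b2+ab+\sum_ie_i=\binom r2+\sum_ie_i .$$
Adding $\sum_i(2-e_i)$ gives the claim. ∎

## 5. Exploring the two regions

We explore the lower region row by row from the top, with $f$ pointing down and $s$ horizontal. We then explore the upper region in the same way, upside down, so only the lower region needs describing. Condition (H) holds at every demanded site of the top unexplored row. We continue to number the dominoes $r+1,r+2,\dots$ in the order in which they are placed.

The status of a column now changes as follows. It becomes lit when one of its sites is demanded. When a domino is placed, the column of its hole becomes dark and its other column becomes lit. Thus a column that still has unexplored sites is lit exactly when the topmost of them is demanded. We use three facts.

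- **(F1)** A lit column turns dark only when it receives the hole of a domino, and the other column of that domino is then lit.
- **(F2)** Before domino $t$ is placed, the region has at most $t-1$ dark pairs other than $\{P,P+1\}$. There are at most $r$ initially by (W2), and each later domino creates at most one by (F1).
- **(F3)** While row $y$ is being explored, if a lit column has a neighbour that originally met a row $y'\le y$, then the lit column also originally met row $y'$. Indeed, either it originally reached row $y$, or it is untouched and (W1) applies.

### 5.1. The first strategy

**Lemma 5.1.** *The regions can be explored so that every final state with $j$ dominoes has at most $\frac12j(j+7)+2$ holes.*

*Proof.* Sweep each row in the current direction $s$, initially to the right. At each unexplored site, make a query if the site is not demanded. If it is then demanded, make a basic step there. Call a row *quiet* if no domino is placed in it. **Reverse $s$ after every quiet row.**

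By Lemma 4.1, it remains to count the holes in unsealed segments. By (F1), such a segment contains a lit column at all times up to the end of the sweep of its row.

Write $s=\pm1$. Every hole $(x,y)$ in an unsealed segment has one of the following types, and we assign it the first that applies.

- (α) The pair $\{x-s,x\}$ is dark throughout the sweep of row $y$.
- (β) It is the hole of a domino in row $y$, or the site just after such a domino.
- (γ) It was emptied by a skew domino in row $y+1$, and column $x-s$ is lit at some time during the sweep of row $y$.

To see this, suppose (α) fails. If column $x$ is lit at some time in the sweep, then $(x,y)$ is covered, so it is the hole of a domino. Otherwise column $x-s$ is lit at some time, and by (F3) the site $(x-s,y)$ is covered. If it is covered by a domino, we have (β). If it is covered by a monomer, then $(x,y)$ would have been demanded unless it was already emptied, which is (γ).

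*Rows with dominoes.* Suppose a row contains dominoes $t+1,\dots,t+g$, where $g\ge1$. By (F2) it has at most $t+1$ holes of type (α). It has at most $2g$ of type (β). The sum is at most $\sum_{i=t+1}^{t+g}(i+2)$.

*Quiet rows.* A *life* of a pair of adjacent columns is a maximal time interval during which the pair is dark. Charge each hole of type (α) in a quiet row to the current life of its pair. We claim that no life is charged twice.

In a quiet row, a lit column of a segment receives a monomer. The next column of the segment then becomes lit, unless its site was emptied by a skew domino in the previous row. In that case the previous row was swept in the same direction, so the column after the emptied site is in the segment and is lit. This proves:

> (∗) In a quiet row, every column of a segment that comes after a lit column of that segment, and stays dark, has both its neighbours lit.

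Suppose the hole $(x,y)$ is charged to a life of $\{x-s,x\}$. By (∗), all the lit columns of its segment are on the $+s$ side of $x$, and there is at least one. By (F1), as long as $x$ stays dark, the segment through column $x$ in each later row has a lit column on that side. The next quiet row is swept in direction $-s$, so there $x$ comes after a lit column. By (∗), the life is over by the end of that row. This proves the claim.

*Holes of type (γ).* Charge such a hole $(x,y)$ to the skew domino that emptied it. The only life this domino can have started is one of $\{x-s,x\}$. That life ends during the sweep of row $y$, so it is never charged.

There are at most $r+1$ initial lives in each region, and each of the $j-r$ later dominoes starts at most one life. So the holes of type (α) in quiet rows and the holes of type (γ) number at most $2(r+1)+(j-r)$ together.

The total number of holes is therefore at most
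$$\frac{r(r+3)}2+\sum_{t=r+1}^j(t+2)+2(r+1)+(j-r)=\sum_{t=1}^j(t+3)+2=\frac{j(j+7)}2+2.\qquad∎$$

### 5.2. The second strategy

This strategy gives the better bound when $d\le5$.

**Lemma 5.2.** *The regions can be explored so that every final state with $j$ dominoes has at most $j(j+1)$ holes.*

*Proof.* A *run* is a maximal horizontal interval of currently unexplored sites. Declare a site *lost*, permanently, when it becomes a hole or lies in a run with no lit column. In addition, when a domino numbered $t\ge2$ is placed in a region, declare the site immediately to its right lost if that site is unexplored and not demanded.

By Lemma 4.1, at most $r(r+3)/2\le r(r+1)$ sites are lost initially. We shall show that the step placing domino $t$ loses at most $2t$ further sites, and that nothing else loses any. Since every hole is lost, this proves the lemma.

*The strategy.* Let $y$ be the top row with unexplored sites. If none of them is demanded, they are all already lost, and we query the leftmost one. Otherwise let $v=(x,y)$ be the leftmost demanded site in this row.

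Let $J$ be the maximal interval of dark columns ending at $x-1$. Let $J'$ be the maximal interval of dark columns starting at $x+1$, or at $x+2$ if $x+1$ is lit. These intervals may be empty and may contain virtual columns. Define:

- $L$ and $R$, the numbers of dark pairs in $J$ and $J'$;
- $\lambda$, the number of unexplored sites in row $y$ and the columns of $J$ that are not yet lost;
- $\rho$, the number of nonvirtual columns of $J'$.

If $(x-1,y)\notin K$, make a basic step at $v$ with $s$ pointing right. Otherwise, if $(x+1,y)\notin K$, make a basic step with $s$ pointing left. In the remaining case make a full step, with $s$ pointing right if $L\le R$ and left if $L>R$.

In every case a monomer demands all its unexplored horizontal neighbours, so it loses nothing. Suppose from now on that the step places domino $t$.

*The case $t=1$.* Here $r=0$, so the region is a rectangle. It has no dark pairs, by (W2) and (W3). In particular its first and last columns are lit, and so far each row has been swept from left to right. The step loses only the hole of the domino and possibly one emptied site.

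*Three inequalities for $t\ge2$.* We claim that
$$R\le\rho,\qquad L+\rho\le t,\qquad\lambda+\rho\le t.\tag{2}$$
The first is clear, and the second follows from (F2).

For the third, we may assume $J$ is nonempty. Let $u$ be its first column. If $(u,y)$ is not in $K$, or is lost, then $\lambda\le L$ and we are done. Suppose otherwise. Column $u-1$ is lit, and by (F3) the site $(u-1,y)$ belonged to the region. Since $v$ is the leftmost demanded site of the row, $(u-1,y)$ lies in a placed piece. A monomer would have demanded $(u,y)$, and a domino numbered at least $2$ would have made it lost. So the piece is domino $1$, and $r=0$.

There were no dark pairs to the right of domino $1$. Hence the step immediately after it is made at $(u+1,y)$, and this step leaves $(u,y)$ demanded, removed from $K$, or lost. It must therefore be the present step. Thus $t=2$, $\lambda=1$ and $\rho\le1$, which proves (2).

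*Losses in row $y$.* The newly lost sites lie in the columns of $J$, in the columns of $J'$, in column $x$, or in column $x+1$ if that column was lit. At most one of the last two sites is lost. So at most $\lambda+1+\rho$ sites are lost in this row. The term $\lambda$ can be omitted if $(x-1,y)\notin K$, and the term $\rho$ can be omitted if $(x+1,y)\notin K$.

*Losses below row $y$.* Any lower run that meets one column of the domino meets its lit column. So sites are lost only if the domino is skew. They are the emptied site and possibly the run next to it on the side away from the new demand.

If that run has no lit column, its columns lie in $J$ or in $J'$. It does not reach the far end column of that interval. Indeed, the far end column is virtual or has a lit neighbour, and by (F3) a run reaching it would continue into that neighbour. Hence the loss is at most $1+L$ if the emptied site is to the left of the new demand, and at most $1+R$ if it is to the right. In the second outcome of a full step, the column of $v+s$ is lit, and the loss is at most $1$.

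*The total.* By (2), a basic step loses at most $t+2\le2t$ sites. A full step loses at most
$$t+2+\min(L,R)\le t+2+\lfloor t/2\rfloor ,$$
which is at most $2t$ for $t\ge3$.

For $t=2$ we check that $\min(L,R)=0$. If $r=0$, there is at most one dark pair. If $r=1$, then (W2) and (W3) show that all dark pairs lie within three consecutive columns. In either case $J$ and $J'$ cannot both contain a dark pair. ∎

Lemmas 3.1, 5.1 and 5.2 prove Proposition 2.1, and hence Theorem A.

## 6. Proof of Theorem B

We use Arnold's theorem [Ar] that $H^*(F_n)$ is torsion-free and is generated by the winding classes of pairs of points, which have degree one.

### 6.1. Degrees $j\ge q-1$

For any $j\le n-1$, the set
$$V=\{x_1=\dots=x_{j+1},\ y_1<\dots<y_{j+1}\}$$
is a closed submanifold of $F_n$ of codimension $j$. Intersection with $V$ defines a homomorphism $\omega\colon H_j(F_n)\to\mathbb Z/2$. This homomorphism is nonzero. To see this, fix point $1$ at the origin, let point $i$ move on the circle of radius $i$ for $2\le i\le j+1$, and fix the other points far away. The resulting torus meets $V$ once, transversally.

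If $j\ge q$, then $V$ misses $C$. So $\omega\iota_*=0$, and $\iota_*$ is not surjective.

Now let $j=q-1$. Then $V\cap C$ is the disjoint union of two closed sets, according to the side of the vertical line on which square $q+1$ lies. By excision, $\omega\iota_*=\omega_L+\omega_R$, with one summand for each set. The reflection $\sigma\colon x\mapsto p+1-x$ preserves $V$ and exchanges the two sets, so $\omega_R=\omega_L\sigma_*$.

By Arnold's theorem, $\sigma$ acts on $H_j(F_n)$ as $(-1)^j$. If $\iota_*$ is injective, $\sigma$ acts in the same way on $H_j(C)$. Then $\omega\iota_*=0$, so $\iota_*$ is not surjective.

### 6.2. Degrees $j\le q-2$ with $k\le j$

The cubical model of $C$ has dimension at most $k$. If $k<j$, then $H_j(C)=0$, while $H_j(F_n)\ne0$ because $\omega\neq0$.

If $k=j$, choose $j$ disjoint $2\times2$ blocks. Let three squares circulate in each block, and fill the remaining sites, of which there are at least four, with stationary squares. This gives a $j$-torus subcomplex. Exchanging the labels of two stationary squares gives a disjoint torus. Their difference is a nonzero cycle of top dimension. The two tori are homotopic in $F_n$, so $\iota_*$ is not injective.

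### 6.3. Degrees $j\le q-2$ with $j<k\le\binom{j+1}2$

We construct a nonzero class in the kernel of $\iota_*$. The jammed staircase below is modelled on the triangular tile of [AKM2], and we detect the class by the excision argument of that paper. Our cycle is different from theirs. It uses only two empty diagonals, which allows every value of $k$, and it vanishes in $F_n$.

Put $m=\min(j,k-j+1)$ and $e=k-j-m+1$. Then $2\le m\le j$ and $0\le e\le\binom{m-1}2$.

**A reference configuration.** We define $z\in C$ as follows.

- Leave the $2m-1$ sites with $x+y\in\{m,m+1\}$ empty.
- Fill all but $e$ of the $\binom{m-1}2$ sites with $x+y<m$ with *inner* squares.
- Fill the sites with $x+y\ge m+2$ with *outer* squares, apart from the modification in the next item. Give the square at $(i,m+2-i)$ the label $i$, for $1\le i\le m+1$. These $m+1$ squares form the *arch*.
- For $1\le l\le j-m$, let $Q_l$ be the block in rows $m+1+l$ and $m+2+l$, and in columns $3,4$ for odd $l$ or columns $1,2$ for even $l$. Replace the two squares in its top row by a single *marked* square midway between them. Call this row *loose*.

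The free area is $(2m-1)+e+(j-m)=k$, as required. In any configuration, write the position of arch square $i$ as $(i-a_i,\ m+2-i-b_i)$.

**A homomorphism $H_j(C)\to\mathbb Z$.** Let $U\subset C$ be the open set on which each coordinate of each outer square differs from its value in $z$ by less than $0.1$. As an exception, the abscissae of unmarked squares in loose rows may differ by less than $0.6$. Define $\psi\colon U\to\mathbb R^j$ by
$$\psi_i=(b_i-b_{i+1})-(a_{i+1}-a_i)\qquad(1\le i\le m),$$
with the horizontal displacements of the marked squares as the remaining coordinates.

We claim that $W=\psi^{-1}(0)$ is closed in $C$. On $U$, every horizontal gap in a loose row has width less than $1$. So each outer square outside the top row has an outer square of the next row above it, at horizontal distance less than $1$. Working down from the top of the box, no outer square is higher than it is in $z$. In particular $b_1\ge0$. The bottom row similarly gives $a_{m+1}\ge0$. The sides of the box give $b_{m+1}\le0$ and $a_1\le0$.

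Since squares $i$ and $i+1$ do not overlap, at least one of $b_i-b_{i+1}$ and $a_{i+1}-a_i$ is nonpositive. On $W$ these two numbers are equal, so both are nonpositive. Summing over $i$ and comparing with the four inequalities above shows that all $a_i$ and $b_i$ vanish.

Every outer square outside the arch is in the bottom row or has an outer square of the previous row below it. So on $W$ all outer squares are at their heights in $z$. The outer squares in rows that are not loose are also wedged horizontally, and those in loose rows are within $1/2$ of their positions in $z$. Hence $W$ lies in a compact subset of $U$, which proves the claim.

Excision now gives a homomorphism
$$\chi\colon H_j(C)\to H_j(C,C\setminus W)\cong H_j(U,U\setminus W)\xrightarrow{\ \psi_*\ }H_j(\mathbb R^j,\mathbb R^j\setminus0)=\mathbb Z .$$

**A cycle.** For $u\in\mathbb R^m$, write $u_i^\pm=\max(\pm u_i,0)$. Consider the convex polytope
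$$D=\Big\{u\in\mathbb R^m:\ \sum_iu_i^+\le1,\ \sum_iu_i^-\le1\Big\}.$$
Its boundary is $E_1\cup E_2$, where $E_1$ and $E_2$ are the unions of the facets on which the first and second inequalities, respectively, are equalities. For $u\in D$, move the arch by
$$b_i=\sum_{l\ge i}u_l^+,\qquad a_i=\sum_{l<i}u_l^- .$$
Consecutive arch squares are separated by $1-u_i^-$ horizontally and $1-u_i^+$ vertically, and one of these numbers equals $1$. Other pairs of arch squares are separated by at least $1$ horizontally. The arch stays within its own diagonal and the two empty diagonals. So these are configurations in $C$.

On $E_1$ we have $b_1=1$, so the arch has left the block $G_1=\{1,2\}\times\{m+1,m+2\}$. Moving the vacancy once around $G_1$ gives a path, with parameter $\theta_1\in I=[0,1]$, that cyclically permutes the three squares remaining there. On $E_2$ there is a similar path, with parameter $\theta_2$, in $G_2=\{m+1,m+2\}\times\{1,2\}$. Finally, in each $Q_l$ there is a loop in which each of the three squares goes once around the block.

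All these blocks are disjoint, so we obtain a map
$$\Phi\colon Y\times T^{j-m}\to C,\qquad Y=\{(u,\theta_1,\theta_2)\in D\times I^2:\ \theta_i\in\partial I\text{ unless }u\in E_i\}.$$
Orient the chains so that $\partial D=E_1+E_2$, and put $G=\partial E_1=-\partial E_2$. The product rule for boundaries shows that
$$\xi=D\times\partial I\times\partial I+(-1)^m\big(E_1\times I\times\partial I+E_2\times\partial I\times I\big)+G\times I\times I$$
is an $m$-cycle in $Y$. Let $\zeta=\Phi_*[\xi\times T^{j-m}]\in H_j(C)$.

The preimage $\Phi^{-1}(W)$ is a single point. The position of the arch forces $u=0$, the labels then force $\theta_1=\theta_2=0$, and each marked square passes its position in $z$ only once. Near this point $\psi\Phi$ is a homeomorphism, because $\psi_i\Phi=u_i$ for $i\le m$. Thus $\chi(\zeta)=\pm1$, and $\zeta\ne0$.

In $F_n$, move the three points circulating in each $G_i$ halfway towards the centre of that block. They then cannot meet a point of the arch, whatever the value of $u$. So $\iota\Phi$ is homotopic to a map that extends over $D\times I^2\times T^{j-m}$. This space has no homology in degree $j$, and therefore $\iota_*\zeta=0$. This completes the proof of Theorem B. ∎

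## 7. Proofs of the corollaries

**Corollary 1.** If $j\le\tau-\frac92$, put $d=j+1$. Then $p\ge q\ge d+2$ and $2k\ge(d+\frac72)^2\ge2\phi(d)$, so Theorem A applies. If $j\ge\tau-\frac12$, then either $j\ge q$ or $2k\le(j+\frac12)^2$. The second inequality gives $k\le\binom{j+1}2$, so Theorem B applies in both cases. ∎

**Corollary 2.** Suppose $q\ge j+2$ and $k\ge(j+1)(j+2)$. If $p\ge j+3$, apply Theorem A with $d=j+1$. Otherwise $p=q=j+2$ and $n\le q$, so $\iota$ is a homotopy equivalence by [Pl]. ∎

**Corollary 3.** By Corollary 2 with $j=1$, the map $\iota$ is $2$-connected, and so is its quotient by $S_n$. This gives $B_n(p\times q)\cong B_n$.

The space $F_n$ is aspherical [FN], so $C$ is aspherical when $n\le q$. Suppose $n>q$. Theorem A gives $\pi_i(C)=0$ for $2\le i\le\tau-\frac92$. Put $j=\lceil\tau-\frac12\rceil$, so that $j\le q\le n-1$. If $\pi_i(C)$ vanished for all $2\le i\le j$, then $\iota$ would be $(j+1)$-connected, contradicting Corollary 1. So $\pi_m(C)\ne0$ for some $m$ with $2\le m\le j<\tau+\frac12$. ∎
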